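\documentclass[twocolumn,aps,pra]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\begin{document}

\title{Universal Threshold Transparency of Cold Atom Mixtures \\ in Confined Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two cold atoms with a common harmonic trap frequency stop scattering when their energy reaches an excited transverse level of the relative motion. We determine when this effect survives for atoms with arbitrary masses and separate confining potentials, where the center of mass no longer decouples. For a zero-range interaction we derive a necessary and sufficient condition on the transverse wave functions. When it holds in a waveguide, the fraction of atoms scattered at an energy $\delta E$ above the threshold is $R\simeq2\kappa\sqrt{\delta E/\Delta}$, where $\Delta$ is the excitation energy and $\kappa$ is explicit and independent of the interaction. The same expression is an upper bound on $R$ for every scattering length. We then solve the condition completely for ground state atoms in isotropic harmonic confinement. In two dimensions the trap frequencies must be equal. In one dimension there are also two infinite families of transparent mixtures, with frequency ratios $2$ and $3$, and exactly two further mixtures, with frequency ratios $3/2$ and $5/3$ and mass ratios $2\sqrt2/3$ and $3(\sqrt5-1)/10$.
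\end{abstract}

\maketitle

\section{Introduction}

Optical potentials and Feshbach resonances allow the geometry and the interaction strength of an atomic gas to be chosen almost independently \cite{Bloch,Chin}. In a mixture, each species can also be given its own trap. When such a gas is driven far from equilibrium, collisions take place at energies where several transverse levels are accessible. It is natural to ask which features of these collisions are universal, in the sense that they do not depend on the interaction.

The best understood case is that of two atoms with the same harmonic trap frequency. The center of mass then separates, and the zero-range problem is exactly solvable in one and two dimensions \cite{Olshanii,Petrov,Moore}. The atoms become transparent to each other whenever a new transverse band opens. This is seen in numerical calculations \cite{Saeidian}, and it has an older counterpart for a point impurity in a quantum wire \cite{Bagwell,Granot}. Maki and Zhou \cite{Maki} interpreted these energies as non-interacting fixed points. They showed that just above them the fraction of scattered atoms in a waveguide grows as the square root of the detuning, with a prefactor independent of the scattering length. He\ss, Giannakeas and Schmelcher \cite{Hess} included higher partial waves and obtained multichannel unitarity bounds.

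All of these results concern a single coordinate scattered by a fixed center. That reduction fails when the two frequencies differ or the trap is anharmonic. Peano \emph{et al.}\ \cite{Peano} formulated the zero-range problem for general waveguides and studied its bound states and low energy resonances. Recent work treats heteronuclear pairs with unequal frequencies \cite{Shi,Wang} and mixed dimensions \cite{Yu}, again with emphasis on low energies. General expansions at the embedded thresholds of a waveguide are also available \cite{Richard}. To our knowledge, none of this work decides which non-separable systems are transparent at an excited threshold.

In this article we answer that question for zero-range interactions. For arbitrary masses and confining potentials, we show that transparency is equivalent to a linear relation among the non-interacting wave functions evaluated at contact. The coefficients of the relation fix the prefactor of the scaling law. We then find all solutions for ground state atoms in isotropic harmonic confinement. They are listed in Table~\ref{tab:1}, whose first row is the case known previously. In the other four rows the center of mass is strongly coupled to the relative motion, and the transparency is nevertheless exact.

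\section{Two Body Problem for Arbitrary Confinement}
\label{sec:general}

Consider two distinguishable atoms of masses $m_1$ and $m_2$ that move freely in $d=1$ or $d=2$ dimensions. In the other $3-d$ dimensions they feel continuous potentials $U_j(\vec\rho)\ge0$, with $\int e^{-tU_j}d\vec\rho<\infty$ for all $t>0$. We set $\hbar$ and twice the reduced mass equal to one. After the free part of the center of mass motion is removed, the non-interacting Hamiltonian is
\begin{equation}
H_0=-\nabla_z^2+\sum_{j=1,2}\Big[-\frac{\nabla_{\rho_j}^2}{2m_j}+U_j(\vec\rho_j)\Big].
\end{equation}
The transverse part has real orthonormal eigenfunctions $\Phi_\beta(\vec\rho_1,\vec\rho_2)$ with energies $E_\beta>0$. These define the channels. A channel is open if $E>E_\beta$, and its momentum is then $k_\beta=\sqrt{E-E_\beta}$. The interaction enters only through the \emph{contact functions}
\begin{equation}
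\chi_\beta(\vec\rho)=\Phi_\beta(\vec\rho,\vec\rho).
\end{equation}

Take a wave incident in a channel $\alpha$ with $\chi_\alpha\ne0$. The scattered wave is $-(H_0-E-i0)^{-1}f(\vec\rho)\,\delta(\vec r)$, where $\vec r$ is the separation of the atoms. The Bethe--Peierls condition with scattering length $a\ne0$ gives the standard equation \cite{Peano}
\begin{equation}
M(E)f=\chi_\alpha,\qquad M(E)=\frac1{4\pi a}-\Gamma(E),
\label{eq:M}
\end{equation}
on $L^2(\mathbb R^{3-d})$, which we take as the definition of the model. For $E\le0$,
\begin{align}
\Gamma(E)&=\int_0^\infty\frac{dt}{(4\pi t)^{3/2}}\big(1-e^{Et}B_t\big),\label{eq:Gamma}\\
B_t&=(4\pi t)^{(3-d)/2}\sum_\beta e^{-E_\beta t}|\chi_\beta\rangle\langle\chi_\beta|.\nonumber
\end{align}
Higher energies are reached by continuation:
\begin{equation}
\Gamma(E)=\Gamma(0)-\sum_\beta\big[g(E-E_\beta)-g(-E_\beta)\big]|\chi_\beta\rangle\langle\chi_\beta|,
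\label{eq:cont}
\end{equation}
with
\begin{equation}
g(x)=\begin{cases} i/(2\sqrt{x+i0}),&d=1,\\ -\ln(-x-i0)/4\pi,&d=2.\end{cases}
\end{equation}

We need two properties of these operators. The first is that $\Gamma(0)$ is nonnegative and self-adjoint, with compact resolvent. By the Feynman--Kac formula \cite{Simon}, the kernel of $B_t$ lies between zero and the free heat kernel of a particle of mass $m_1+m_2$. Hence $0\le B_t\le1$. The same formula gives $\langle f|1-B_t|f\rangle=O(t)$ for smooth $f$ of compact support. Thus $\Gamma(0)$ is a densely defined increasing limit of bounded nonnegative forms, and it defines a nonnegative self-adjoint operator. Our assumption on $U_j$ and the Golden--Thompson inequality \cite{Simon} make $B_t$ trace class. Dropping the times $t<t_0$ in Eq.~(\ref{eq:Gamma}) therefore bounds $\Gamma(0)$ from below by $2(4\pi)^{-3/2}t_0^{-1/2}$ minus a compact operator. Since $t_0$ is arbitrary, the essential spectrum is empty.

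The second property is that the channels with $E_\beta\ge\Lambda$ contribute to Eq.~(\ref{eq:cont}) a bounded operator that is analytic for $\mathrm{Re}\,E<\Lambda$. Their sum is $\int dt\,(4\pi t)^{-3/2}(e^{Et}-1)B_t^\Lambda$, where $B_t^\Lambda$ is their part of $B_t$. This converges in norm, because $\|B_t^\Lambda\|\le1$ for all $t$ and $\|B_t^\Lambda\|\le t\,e^{-\Lambda(t-1)}$ for $t\ge1$.

The T-matrix is $T_{\beta\alpha}=\langle\chi_\beta|f\rangle$. Taking the imaginary part of $\langle f|Mf\rangle=\langle f|\chi_\alpha\rangle$ gives the optical theorem,
\begin{equation}
-\mathrm{Im}\,T_{\alpha\alpha}=\sum_{\beta\ \mathrm{open}}\nu_\beta|T_{\beta\alpha}|^2,
\label{eq:optical}
\end{equation}
where $\nu_\beta=1/(2k_\beta)$ for $d=1$ and $\nu_\beta=1/4$ for $d=2$. The same calculation shows that null vectors of $M$ and $M^\dagger$ are orthogonal to all open $\chi_\beta$. By the Fredholm alternative, the T-matrix between open channels is well defined for every $a$ at every energy other than a threshold.

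In a waveguide the fraction of atoms scattered out of the initial state, called the generalized reflection coefficient in Ref.~\cite{Maki}, is
\begin{equation}
R=1-|1-i\nu_\alpha T_{\alpha\alpha}|^2\ \ge\ \nu_\alpha^2|T_{\alpha\alpha}|^2.
\label{eq:R}
\end{equation}
In two dimensions the total cross section is $\sigma=\sum_{\beta\ \mathrm{open}}|T_{\beta\alpha}|^2/(4k_\alpha)$. By Eq.~(\ref{eq:optical}), either quantity tends to zero exactly when $T_{\alpha\alpha}$ does.

Now fix a threshold $E_*=E_\alpha+\Delta$ with $\Delta>0$, and write $\delta E=E-E_*$. Let $\mathcal V$ be the span of the contact functions with $E_\beta=E_*$, and let $P$ be the orthogonal projector onto it. We separate the divergent term of $M$:
\begin{equation}
M=M_0+g(\delta E)\,W,\qquad W=\sum_{E_\beta=E_*}|\chi_\beta\rangle\langle\chi_\beta|.
\end{equation}
Here $M_0(E)$ is analytic near $E_*$, and $W$ is positive definite on the finite dimensional space $\mathcal V$.

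Put $G=M_0^{-1}$, and let $G_{\mathcal V}=PGP$ act on $\mathcal V$. At $E=E_*$ the operator $G$ is meromorphic in $1/a$, since $\Gamma(0)$ has compact resolvent. Since $\Gamma(0)\ge0$ and the remaining terms are bounded,
\begin{equation}
G/(4\pi a)\to1\quad\text{strongly as }a\to0^-.
\label{eq:weak}
\end{equation}
It follows that $\det G_{\mathcal V}$ does not vanish identically. Outside a discrete set of values of $1/a$, both $G$ and $G_{\mathcal V}^{-1}$ therefore exist and are continuous near $E_*$. For such $a$ and small $\delta E$,
\begin{equation}
M^{-1}=G-GP\big[(gW)^{-1}+G_{\mathcal V}\big]^{-1}PG,
\label{eq:inverse}
\end{equation}
where $g=g(\delta E)$ diverges at the threshold.

Suppose first that $\chi_\alpha\notin\mathcal V$. The threshold value of $T_{\alpha\alpha}$ is then
\begin{equation}
\langle\chi_\alpha|G-GPG_{\mathcal V}^{-1}PG|\chi_\alpha\rangle.
\end{equation}
This is meromorphic in $1/a$. By Eq.~(\ref{eq:weak}) it behaves as $4\pi a\|(1-P)\chi_\alpha\|^2$ when $a\to0^-$, so its zeros are discrete.

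Suppose instead that $\chi_\alpha\in\mathcal V$. Equation~(\ref{eq:inverse}) gives $f=G(1+gWG_{\mathcal V})^{-1}\chi_\alpha=O(1/g)$, and
\begin{equation}
T_{\alpha\alpha}=\langle\chi_\alpha|(G_{\mathcal V}^{-1}+gW)^{-1}|\chi_\alpha\rangle=\frac\kappa g+O(g^{-2}).
\label{eq:T}
\end{equation}
The constant $\kappa=\langle\chi_\alpha|W^{-1}|\chi_\alpha\rangle$ does not involve the interaction. By the usual least squares formula,
\begin{equation}
\kappa=\min\Big\{\sum_\beta c_\beta^2\ :\ \chi_\alpha=\sum_{E_\beta=E_*}c_\beta\chi_\beta\Big\}.
\label{eq:kappa}
\end{equation}

We call a channel \emph{transparent} at $E_*$ if its scattering vanishes there for all $1/a$ outside a discrete set. We have proved the following criterion.

\emph{The channel $\alpha$ is transparent at $E_*$ if and only if $\chi_\alpha$ is a linear combination of the contact functions of the channels that open at $E_*$. Otherwise its scattering has a nonzero limit for all $1/a$ outside a discrete set.}

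In the transparent case, Eqs.~(\ref{eq:R}) and (\ref{eq:T}) give the scaling law above the threshold of a waveguide:
\begin{equation}
R=2\kappa\sqrt{\delta E/\Delta}+O(\delta E).
\label{eq:law}
\end{equation}
Below the threshold $g$ is real, and $R$ is of order $|\delta E|$. In two dimensions the total cross section is of order $\ln^{-2}|\delta E/\Delta|$ on both sides, and its elastic part is
\begin{equation}
\sigma_{\mathrm{el}}\simeq\frac{4\pi^2\kappa^2}{\sqrt\Delta\,\ln^2|\delta E/\Delta|}.
\end{equation}

In a waveguide there is also a statement that requires neither small $\delta E$ nor the exclusion of any scattering length. Suppose that $\chi_\alpha=\sum c_\beta\chi_\beta$, where the sum runs over open channels other than $\alpha$, and define
\begin{equation}
x=\sum_\beta c_\beta^2\,k_\beta/k_\alpha.
\end{equation}
Since $T_{\alpha\alpha}=\sum c_\beta T_{\beta\alpha}$, the Cauchy--Schwarz inequality and Eq.~(\ref{eq:optical}) give
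\begin{equation}
(1+1/x)\,\nu_\alpha|T_{\alpha\alpha}|^2\le-\mathrm{Im}\,T_{\alpha\alpha}\le|T_{\alpha\alpha}|.
\end{equation}
Thus $\nu_\alpha|T_{\alpha\alpha}|\le x/(1+x)$, and
\begin{equation}
R\le1-(1+x)^{-2}\le2x.
\label{eq:bound}
\end{equation}
This extends the $s$-wave unitarity bound of Ref.~\cite{Hess} to non-separable traps. With the coefficients of Eq.~(\ref{eq:kappa}), $x=\kappa\sqrt{\delta E/(\Delta+\delta E)}$. \emph{Hence $R\le2\kappa\sqrt{\delta E/\Delta}$ for every scattering length and every $\delta E>0$.} Equation~(\ref{eq:law}) shows that the constant cannot be improved.

The criterion is restrictive. The contact function $\chi_0$ of the ground channel is positive everywhere, while that of an excited product state has a zero. The ground channel is therefore never transparent at a threshold that is nondegenerate, or degenerate only through exchange of the atoms. Harmonic traps provide the degeneracy that is needed, and we turn to them next.

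\section{Two Body Problem for Harmonically Confined Mixtures}
\label{sec:harmonic}

Let $U_j=\frac12m_j\omega_j^2\rho^2$, and label the atoms so that $\omega_1\le\omega_2$. Both atoms are incident in their transverse ground states. The thresholds lie at $\Delta=N_1\omega_1+N_2\omega_2$. We write
\begin{equation}
b_j=\frac1{2m_j\omega_j},\qquad\lambda=\frac{b_1}{b_2}=\frac{m_2\omega_2}{m_1\omega_1}.
\end{equation}

For $d=2$ the answer is immediate. The ratio $\chi_\beta/\chi_0$ is a product of two Hermite polynomials, of total degree $N_1+N_2>0$. If $\omega_1\ne\omega_2$, different channels at the same threshold have different degrees, so no combination of them equals one. \emph{A quasi-two dimensional mixture with unequal frequencies is never transparent in its ground channel.}

For $d=1$ we first reduce the criterion to a problem in one variable. The level $N_j$ of atom $j$ is spanned by its ground state times the Taylor coefficients of degree $N_j$ in $\vec u$ of $\exp(\vec u\cdot\vec\rho-b_ju^2/2)$. The ratios $\chi_\beta/\chi_0$ for the levels $(N_1,N_2)$ therefore span the same space as the coefficients of degrees $(N_1,N_2)$ in $(\vec u,\vec v)$ of
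\begin{equation}
\exp\big[(\vec u+\vec v)\cdot\vec\rho-b_1u^2/2-b_2v^2/2\big].
\label{eq:gen}
\end{equation}
Since $\mathcal V$ is invariant under rotations, it contains $\chi_0$ if and only if its angular average does. We average over the direction of $\vec\rho$ and apply the invertible linear map $\rho^{2n}\mapsto2^nn!\,\xi^n$, which leaves constants unchanged. These two steps send $e^{\vec w\cdot\vec\rho}$ to $e^{\xi w^2/2}$, so Eq.~(\ref{eq:gen}) becomes
\begin{equation}
\exp\big[(\xi-b_1)u^2/2+(\xi-b_2)v^2/2+\xi\,\vec u\cdot\vec v\,\big].
\end{equation}
For vectors in a plane, $u^2$, $v^2$ and $\vec u\cdot\vec v$ are algebraically independent. The ground channel is thus transparent if and only if the constant $1$ lies in the span $\mathcal P_\Delta$ of the polynomials
\begin{equation}
\begin{gathered}
(\xi-b_1)^i(\xi-b_2)^j\xi^l,\\
2\omega_1i+2\omega_2j+(\omega_1+\omega_2)l=\Delta,
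\end{gathered}
\label{eq:span}
\end{equation}
where $i$, $j$ and $l$ are nonnegative integers.

If $\omega_1=\omega_2$, Eq.~(\ref{eq:span}) requires $\Delta=2n\omega_1$. The identity $[\xi-(\xi-b_1)]^n=b_1^n$ then gives the known transparency for any masses.

If $\omega_2/\omega_1$ is irrational, $\Delta$ fixes both $2i+l$ and $2j+l$. A nonzero element of $\mathcal P_\Delta$ is then a fixed product of powers of $\xi-b_1$, $\xi-b_2$ and $\xi$, times a homogeneous form in $(\xi-b_1)(\xi-b_2)$ and $\xi^2$. Over the complex numbers this form splits into factors $c(\xi-b_1)(\xi-b_2)-c'\xi^2$. No such factor is constant, because $b_1+b_2>0$. Since $\Delta>0$, at least one nonconstant factor is present, and there is no transparency.

It remains to treat unequal commensurate frequencies. Choose a unit $\epsilon$ such that
\begin{equation}
2\omega_1=p\epsilon,\qquad\omega_2-\omega_1=s\epsilon,\qquad\Delta=N\epsilon,
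\end{equation}
with coprime positive integers $p$ and $s$. The constraint in Eq.~(\ref{eq:span}) reads
\begin{equation}
pi+(p+2s)j+(p+s)l=N.
\label{eq:weights}
\end{equation}
We assume that $1\in\mathcal P_\Delta$ and derive necessary conditions. Afterwards we show that they are sufficient.

First, $\lambda\ne1$. If $b_1=b_2$, a nonzero value at $\xi=b_1$ requires the term with $i=j=0$, so $p+s$ divides $N$. Terms with $i+j=1$ are then absent, because $p+s$ divides neither $p$ nor $p+2s$. The derivative at $\xi=b_1$ comes from $\xi^l$ alone and cannot vanish.

Next substitute $\xi=b_1+\tau^{-p}$, and define
\begin{equation}
\begin{aligned}
X(\tau)&=\tau^{p+s}\xi=\tau^s+b_1\tau^{p+s},\\
Y(\tau)&=\tau^{p+2s}(\xi-b_2)=\tau^{2s}+(b_1-b_2)\tau^{p+2s}.
\end{aligned}
\end{equation}
The statement $1\in\mathcal P_\Delta$ is equivalent to an identity
\begin{equation}
\tau^N=\sum_{j,l}c_{jl}\,X^lY^j,
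\label{eq:curve}
\end{equation}
in which $N-(p+s)l-(p+2s)j$ is always a nonnegative multiple of $p$. In particular, $\tau^N$ must take the same value on both branches wherever the curve $(X,Y)$ meets itself.

Let $\zeta$ be a complex number with $\zeta^s\ne1$ and $\zeta^{p+s}\ne1$. The nonzero solutions of $X(\zeta\tau)=X(\tau)$ are given by
\begin{equation}
b_1\tau^p=-\frac{\zeta^s-1}{\zeta^{p+s}-1}.
\label{eq:node}
\end{equation}
At these points direct substitution gives
\begin{equation}
Y(\zeta\tau)-Y(\tau)=-b_2\tau^{p+2s}F_\lambda(\zeta),
\label{eq:Ydiff}
\end{equation}
where
\begin{equation}
F_\lambda(\zeta)=\zeta^{p+2s}+\lambda\zeta^{p+s}-\lambda\zeta^s-1.
\label{eq:F}
\end{equation}
If $\zeta^s=1$, then $F_\lambda=(1+\lambda)(\zeta^{p+s}-1)$. If $\zeta^{p+s}=1$, then $F_\lambda=(1-\lambda)(\zeta^s-1)$. As $s$ and $p+s$ are coprime, the only root of $F_\lambda$ of either kind is $\zeta=1$. Every other root yields a point $\tau\ne0$ with $(\zeta\tau)^N=\tau^N$. We conclude that
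\begin{equation}
\zeta^N=1\quad\text{for every root $\zeta$ of }F_\lambda.
\label{eq:unity}
\end{equation}

This condition has a classical meaning. Up to a nonzero factor, $F_\lambda(e^{i\epsilon t})$ equals
\begin{equation}
\frac{\sin\omega_1t}{m_1\omega_1}+\frac{\sin\omega_2t}{m_2\omega_2},
\end{equation}
which is the transverse separation of two atoms that leave the axis with opposite unit momenta. Equation~(\ref{eq:unity}) requires every time at which this separation vanishes to be a multiple of $2\pi/\Delta$.

Few mixtures can meet this requirement. By Eq.~(\ref{eq:unity}), the coefficient $\lambda$ is an algebraic integer in the field $\mathbb Q(e^{2\pi i/N})$. The automorphisms of this field commute with complex conjugation. Every algebraic conjugate $\lambda'$ of $\lambda$ is therefore real, and all roots of $F_{\lambda'}$ lie on the unit circle. The product of $\lambda'^2-1$ over the conjugates is a nonzero integer, and no conjugate is zero. Hence at least one of them satisfies
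\begin{equation}
|\lambda'|\ge\sqrt2.
\label{eq:large}
\end{equation}

For this conjugate, write the equation $F_{\lambda'}(\zeta)=0$ as
\begin{equation}
\zeta^p=\frac{1+\zeta^{-s}/\lambda'}{1+\zeta^s/\lambda'}.
\end{equation}
The numerator and denominator have phases of magnitude at most $\pi/4$, so $\mathrm{Re}\,\zeta^p\ge0$ for every root. One root is $\zeta=1$. The sum of $\zeta^p$ over all roots, counted with multiplicity, is therefore nonzero. This sum is $-p$ times the coefficient of $w^p$ in
\begin{equation}
\ln\prod_\zeta(1-\zeta w)=\ln\big(1+\lambda'w^s-\lambda'w^{p+s}-w^{p+2s}\big).
\end{equation}
That coefficient vanishes unless $s$ divides $p$. Thus $s=1$.

With $s=1$, let $\lambda'$ be any conjugate. The polynomial $F_{\lambda'}$ vanishes at $1$ and has no larger real root, so $F_{\lambda'}'(1)=p+2+p\lambda'\ge0$. For even $p$ we have $F_{\lambda'}(-\zeta)=F_{-\lambda'}(\zeta)$, and the same inequality holds for $-\lambda'$. For odd $p$ the absence of roots below $-1$ gives $F_{\lambda'}(-1)=2(\lambda'-1)\le0$. Altogether,
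\begin{equation}
-1-\frac2p\le\lambda'\le\begin{cases}1+2/p,&p\text{ even},\\1,&p\text{ odd}.\end{cases}
\label{eq:interval}
\end{equation}
The zeros of quadrinomials of this form are studied in Ref.~\cite{Dmitrishin}. Comparing Eq.~(\ref{eq:interval}) with Eq.~(\ref{eq:large}), we find $p\le4$. The frequency ratio is $\omega_2/\omega_1=1+2/p$, and four cases remain.

For $p=1$ we have $0<\lambda<1$ and
\begin{equation}
F_\lambda=(\zeta-1)\big[\zeta^2+(1+\lambda)\zeta+1\big].
\end{equation}
Equation~(\ref{eq:unity}) holds exactly when $1+\lambda=-2\cos(2\pi k/N)$ for an integer $k$ with $1/3<k/N<1/2$.

For $p=2$ we have $0<\lambda\le2$ and
\begin{equation}
F_\lambda=(\zeta^2-1)(\zeta^2+\lambda\zeta+1).
\end{equation}
Equation~(\ref{eq:unity}) holds exactly when $N=2n$ and $\lambda=2\cos(\pi k/n)$. The endpoint $\lambda=2$ must be excluded. There $b_1=2b_2$, and $l$ is even by Eq.~(\ref{eq:weights}). Every polynomial $Q$ in Eq.~(\ref{eq:span}) then obeys $Q'(0)=-nQ(0)/b_1$, which the constant $1$ does not. Since also $\lambda\ne1$, we are left with $0<k/n<1/2$ and $k/n\ne1/3$.

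For $p=3$ and $p=4$, all conjugates of $\lambda$ lie in $[-5/3,1]$ and $[-3/2,3/2]$ respectively. We use Kronecker's theorem \cite{Kronecker}: if all conjugates of an algebraic integer lie in $[-2,2]$, they are the numbers $2\cos(2\pi k/q)$ with $k$ coprime to some fixed $q$. The inequality $2\cos(2\pi/q)\le3/2$ gives $2\le q\le8$. The values $q=2,3,4,6$ give $\lambda=-2,-1,0,1$, none of which is allowed. For $q=7$ one conjugate lies below $-1.8$. For $q=5$ the conjugates are $(-1\pm\sqrt5)/2$, which fit only $p=3$. For $q=8$ they are $\pm\sqrt2$, which fit only $p=4$.

To find the roots in these two cases, put $\eta=\zeta+1/\zeta$. For $p=3$ and $\lambda=(\sqrt5-1)/2$,
\begin{equation}
F_\lambda=\zeta^2(\zeta-1)\big[\eta^2+(1+\lambda)\eta+\lambda-1\big].
\end{equation}
The bracket vanishes at $\eta=2\cos(7\pi/15)$ and $2\cos(13\pi/15)$, so Eq.~(\ref{eq:unity}) says that $30$ divides $N$. For $p=4$ and $\lambda=\sqrt2$,
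\begin{equation}
F_\lambda=\zeta^2(\zeta^2-1)\big[\eta^2+\sqrt2\,\eta-1\big].
\end{equation}
The bracket vanishes at $\eta=2\cos(5\pi/12)$ and $2\cos(11\pi/12)$, so Eq.~(\ref{eq:unity}) says that $24$ divides $N$.

We now show that all the surviving candidates are transparent. In each of them $s=1$, $\lambda\ne1$, and $F_\lambda$ has $p+2$ distinct roots, all obeying $\zeta^N=1$. The argument describes the polynomials in $X$ and $Y$ by conditions at pairs of points, a standard device for subalgebras of finite codimension \cite{Gronkvist}.

Each of the $p+1$ roots $\zeta\ne1$ gives $p$ solutions $\tau$ of Eq.~(\ref{eq:node}). Different roots give different solutions. Indeed, with $h=-1/(b_1\tau^p)$,
\begin{equation}
0=\frac{F_\lambda(\zeta)}{\zeta-1}=\zeta h+1+\lambda(h-1),
\end{equation}
so $\tau$ determines $\zeta$. The point $\zeta\tau$ is a solution belonging to the root $1/\zeta$. The $p(p+1)$ solutions thus form $p(p+1)/2$ disjoint pairs $\{\tau,\zeta\tau\}$. Let $\mathcal S$ be the space of polynomials in $\tau$ that take equal values on each pair. It has codimension $p(p+1)/2$. It contains $\tau^N$, and by Eq.~(\ref{eq:Ydiff}) it contains every $X^lY^j$.

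The degrees of $X$ and $Y$ are $p+1$ and $p+2$. Products of $r$ such factors have all degrees from $r(p+1)$ to $r(p+2)$. The number of degrees that never occur is $p+(p-1)+\dots+1=p(p+1)/2$. Choose one product for each degree that does occur. The span of these products lies in $\mathcal S$ and has the same codimension, so it equals $\mathcal S$. Hence $\tau^N$ is a combination of the chosen products. Their degrees are distinct, so only those of degree at most $N$ appear. Each product contains only powers of $\tau$ congruent to its degree modulo $p$, so those whose degree is not congruent to $N$ can be dropped. This is Eq.~(\ref{eq:curve}), and the classification is complete.

\emph{Two ground state atoms in an isotropic harmonic waveguide are transparent at the excitation energy $\Delta$ if and only if their masses, their frequencies and $\Delta$ appear in Table~\ref{tab:1}.}

\begin{table*}
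\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|}
\hline
$\ \omega_2/\omega_1\ $ & $m_2/m_1$ & $\Delta$ & Restriction\\
\hline
$1$ & arbitrary & $2n\omega_1$ & none\\
\hline
$2$ & $\cos(\pi k/n)$ & $2n\omega_1$ & $\ 0<k/n<1/2,\quad k/n\ne1/3\ $\\
\hline
$3$ & $\ -[1+2\cos(2\pi k/n)]/3\ $ & $2n\omega_1$ & $1/3<k/n<1/2$\\
\hline
$3/2$ & $2\sqrt2/3$ & $\ 12n\omega_1\ $ & none\\
\hline
$5/3$ & $3(\sqrt5-1)/10$ & $20n\omega_1$ & none\\
\hline
\end{tabular}
\end{center}
\caption{All cases in which two ground state atoms in an isotropic harmonic waveguide with $\omega_1\le\omega_2$ are transparent at an excited threshold. Here $\Delta$ is the relative kinetic energy at the threshold, and $k$ and $n$ are positive integers that need not be coprime. In a quasi-two dimensional trap only the first row occurs.}
\label{tab:1}
\end{table*}

The transparency extends to other initial states. Multiplication by $1\in\mathcal P_\Delta$ shows that $\mathcal P_{\Delta'}\subset\mathcal P_{\Delta'+\Delta}$ for every $\Delta'$. For each entry of the table, every channel $\alpha$ with a rotationally symmetric contact function is therefore transparent at $E_\alpha+\Delta$.

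The lowest new case can be checked directly. Take $\omega_2=2\omega_1$, $m_1=\sqrt2\,m_2$ and $\Delta=8\omega_1$, and put $y=m_1\omega_1\rho^2$. Four normalized channels at this threshold are invariant under rotations and reflections, and by symmetry only these enter the minimum in Eq.~(\ref{eq:kappa}). In terms of Laguerre polynomials, their ratios $\chi_\beta/\chi_0$ are $L_4(y)$ and
\begin{equation}
\begin{gathered}
Q_1=L_2(\sqrt2\,y),\qquad Q_2=L_2(y)L_1(\sqrt2\,y),\\
Q_3=y^2(3-y)/\sqrt3.
\end{gathered}
\end{equation}
In the last channel the atoms have opposite angular momenta $\pm2$. The four functions are linearly independent, and expanding them gives
\begin{equation}
(1+\sqrt2)\,Q_1-2Q_2+\sqrt6\,Q_3=\sqrt2-1.
\end{equation}
Thus $\kappa=47+32\sqrt2\approx92$. The scattering vanishes at this threshold, but it returns much more steeply than for equal frequencies.

We finally compare with the exact solution for a common frequency $\omega$. In center of mass and relative coordinates, Eq.~(\ref{eq:kappa}) reduces to the ratio of the squared relative wave functions at the origin for the incident and the opening band. For the ground channel and $\Delta=2n\omega$, this gives $\kappa=4^n/\binom{2n}{n}$ in two dimensions and $\kappa=1$ in a waveguide. Equation~(\ref{eq:law}) becomes $R\simeq2\sqrt{\delta\mathcal E/n}$ with $\delta\mathcal E=\delta E/2\omega$. This is the scaling law of Ref.~\cite{Maki}, and the prefactor agrees with the amplitudes of Ref.~\cite{Moore}.

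A small frequency mismatch removes the exact zero, but Eq.~(\ref{eq:bound}) shows that a deep minimum remains. There is a channel at $2\omega_1$ with $\chi_\beta/\chi_0=1-y$, and one at $\omega_1+\omega_2$ with $\chi_\beta/\chi_0$ proportional to $y$. We use the relation $1=(1-y)+y$ and let the kinetic energy approach $\omega_1+\omega_2$ from above. In this limit
\begin{equation}
R\le2\sqrt{\frac{\omega_2-\omega_1}{\omega_2+\omega_1}}
\end{equation}
for all masses and all scattering lengths.

\section{Conclusion}

We have shown that threshold transparency is governed by a linear relation among contact functions, and that it does not require the center of mass to separate. The relation is necessary and sufficient for any masses and confining potentials. It determines the prefactor of the scaling law, and in a waveguide it makes that law an upper bound for every scattering length. For ground state atoms in isotropic harmonic confinement we found all of its solutions. Apart from equal frequencies, they occur only in one dimension and only at the frequency ratios $2$, $3$, $3/2$ and $5/3$.

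These statements are exact for the zero-range interaction. Higher partial waves, which modify the threshold behavior even for equal frequencies \cite{Hess}, have not been included. Real isotopes can only approximate the mass ratios of Table~\ref{tab:1}, although the ratios in its second row are dense between zero and one. The criterion of Sec.~\ref{sec:general} also applies to anisotropic traps and to arbitrary excited initial states, for which we have not carried out the classification.

\end{document}
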